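\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\D}{\mathcal D}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PB}{\mathit{PB}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title{Corks for free groups and braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a weakly equivariant $G$-cork exists if and only if some finite index subgroup of $G$ embeds into a braid group, and that the cork can then be chosen Stein. This answers a question of Masuda. We also construct Stein $G$-corks for every extension $G$ of a subgroup of a right-angled Artin group by a finite subgroup of $\SO(4)$. In particular, there are corks for nonabelian free groups and for surface groups. The obstruction comes from Khovanov homology: we prove that distinct incompressible tori in a knot exterior remain smoothly distinct in a contractible $4$-manifold built from it.
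\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

If two closed simply connected smooth $4$-manifolds are homeomorphic, one is obtained from the other by removing a compact contractible submanifold $C$ and gluing it back by a diffeomorphism of $\partial C$ (\cite{CFHS}, \cite{Matveyev}). By Freedman's work \cite{Freedman}, every diffeomorphism of $\partial C$ extends to a homeomorphism of $C$. When it has no smooth extension, we have a cork. The first one was found by Akbulut \cite{Akbulut}.

One can ask for a whole group of such gluing maps. A $G$-cork is a compact contractible $4$-manifold $C$ with an action of $G$ on $\partial C$ in which no nontrivial element extends smoothly over $C$. If the action is only defined up to isotopy, the cork is called weakly equivariant. Tange \cite{Tange1} gave corks of every finite order. Auckly, Kim, Melvin and Ruberman \cite{AKMR} introduced the two notions above and realized all finite subgroups of $\SO(4)$. Gompf \cite{Gompf} found $\Z$-corks, Tange \cite{Tange2} obtained $\Z^m$-corks from them, and Teng \cite{Teng} recently showed that a $\Z$-cork can be Stein. Masuda \cite{Masuda} combined the constructions of \cite{AKMR}, \cite{Gompf} and \cite{Tange2} by means of wreath products. This gave $G$-corks for the extensions of $\Z^m$ by finite subgroups of $\SO(4)$, and weakly equivariant corks for the extensions of $\Z^m$ by finite solvable groups.

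All these groups are virtually abelian, and we know of no earlier example which is not. In the other direction, Masuda asked whether every finite group, or even every countable group, has a weakly equivariant (Stein) cork (\cite[Section 4]{Masuda}). Our main theorem determines exactly which groups occur.

\begin{thm}
\label{thm:main}
For a group $G$, the following are equivalent.
\begin{enumerate}
\item There exists a weakly equivariant $G$-cork.
\item There exists a Stein weakly equivariant $G$-cork.
\item Some finite index subgroup of $G$ embeds into a braid group.
\end{enumerate}
\end{thm}

\noindent For a large part of this class we obtain actual group actions.

\begin{thm}
\label{thm:action}
Let $1\to N\to G\to H\to1$ be an exact sequence, where $N$ is a subgroup of a right-angled Artin group and $H$ is a finite subgroup of $\SO(4)$. Then there exists a Stein $G$-cork.
\end{thm}

We list some consequences. By Theorem \ref{thm:action}, there are $G$-corks when $G$ is a free group of finite or countable rank, the fundamental group of a closed orientable surface (see \cite{CW}), or a free product $\Z_p*\Z_q$. Every right-angled Artin group embeds into a braid group (\cite{KK}). Hence Theorem \ref{thm:main} gives weakly equivariant corks not only for all finite groups and all braid groups, but also for all finitely generated Coxeter groups (\cite{HaglundWise}) and all closed hyperbolic $3$-manifold groups (\cite{Agol}). On the other hand, braid groups are residually finite and their solvable subgroups are virtually abelian (\cite{BLM}). So there is no cork for $\mathbb Q$ or for the integral Heisenberg group. The answer to Masuda's question is thus yes for finite groups and no for countable groups.

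The manifolds we use are familiar. Let $M$ be the exterior of a knot and $I=[-1,1]$. Attaching a $(-1)$-framed $2$-handle to $M\times I$ along a meridian gives a contractible manifold $C(M)$; Gompf's corks are of this kind. The definition extends to boundary sums of knot exteriors (Section \ref{sec:corks}). Although the $2$-handles kill the fundamental group of $M$, the smooth structure of $C(M)$ remembers a good deal of it.

\begin{thm}
\label{thm:tori}
Let $M$ be a boundary sum of knot exteriors, and let $T$ and $T'$ be incompressible tori in its interior. If $T\times\{0\}$ and $T'\times\{0\}$ are smoothly isotopic in $C(M)$, then $\pi_1(T)$ and $\pi_1(T')$ are conjugate in $\pi_1(M)$.
\end{thm}

\noindent Let $f$ be a diffeomorphism of $M$ supported in the interior. Apply it to $M\times\{1\}$ and leave the rest of $\partial C(M)$ fixed. The tori $T\times\{1\}$ and $T\times\{-1\}$ are isotopic in $C(M)$, so by Theorem \ref{thm:tori} this map cannot extend unless $f$ preserves the conjugacy class of $\pi_1(T)$. For a composite knot, a pure braid group acts on $M$ and moves its tori. For instance, take the sum of three trefoils. Then the twists along the torus swallowing the first two summands and the torus swallowing the last two make $C(M)$ a cork for the free group of rank two.

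Theorem \ref{thm:tori} is proved with the skein lasagna module of Morrison, Walker and Wedrich \cite{MWW}, in the form given by Manolescu and Neithalath \cite{MN}. Ren and Willis \cite{RW} first detected exotic $4$-manifolds with this invariant, and Nahm \cite{Nahm} detected exotic Mazur manifolds with Khovanov homology. We embed $C(M)$ in a $2$-handlebody whose Kirby diagram is planar apart from full twists of one sign. In the top homological degree, the Khovanov homology of each cable of this diagram is described by surfaces in a $3$-dimensional handlebody. This lets us extend an elementary invariant of surfaces in $M$ to an invariant of surfaces in the $4$-manifold. The elementary invariant comes from the skein theory of Asaeda--Frohman \cite{AF} and Kaiser \cite{Kaiser}, and the analysis of full twists follows ideas of Rozansky \cite{Rozansky} and Willis \cite{Willis}. Related uses of these ideas are the computation for disk bundles in \cite{MN} and the bordered invariants of \cite{HRW}. Khovanov homology was used to distinguish Seifert surfaces pushed into $B^4$ in \cite{HKMPS}.

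There is one respect in which our result is weaker than those of \cite{AKMR}, \cite{Gompf} and \cite{Masuda}. Their corks embed in closed $4$-manifolds so that the twists are pairwise nondiffeomorphic. We only obtain such embeddings into compact contractible manifolds (Remark \ref{rem:effective}).

Section \ref{sec:pre} collects definitions and known results. Theorem \ref{thm:tori} is proved in Section \ref{sec:tori} and Theorem \ref{thm:action} in Section \ref{sec:action}. For Theorem \ref{thm:main}, we prove that (3) implies (2) in Section \ref{sec:weak} and that (1) implies (3) in Section \ref{sec:restrict}. That (2) implies (1) is trivial.

\section{Preliminaries}
\label{sec:pre}

Manifolds and isotopies are smooth, and self-diffeomorphisms preserve orientation. We write $\D(Y)=\pi_0\Diff(Y)$. For a manifold with boundary, $\Diff_\partial$ is the group of diffeomorphisms supported in the interior and $\D_\partial=\pi_0\Diff_\partial$.

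\subsection{Wreath products and braid groups}
For a finite group $H$, the wreath product $\Lambda\wr H$ is $\Lambda^H\rtimes H$, where $h\in H$ sends $\phi\in\Lambda^H$ to the map $x\mapsto\phi(h^{-1}x)$. As in \cite{Masuda}, we use it through the following theorem of Kaloujnine and Krasner.

\begin{thm}[see \cite{Suzuki}]
\label{thm:KK}
If $N$ is a normal subgroup of $G$, then $G$ embeds into $N\wr(G/N)$.
\end{thm}

Let $\PB_k$ be the pure braid group and $\Pi_n$ the pure mapping class group of the sphere with $n$ punctures. Let $P$ be a disk with $k\ge2$ holes. We use the following standard facts (see \cite{FM}). There are splittings
\begin{equation}
\label{eq:split}
\PB_k\cong\Pi_{k+1}\times\Z,\qquad \D_\partial(P)\cong\Pi_{k+1}\times\Z^{k+1},
\end{equation}
whose second factors are generated by the full twist and by the boundary Dehn twists, respectively. Every nontrivial element of $\Pi_n$ moves the isotopy class of some simple closed curve. The group $\Pi_n$ has a finite subnormal series with finitely generated free quotients. Finally, a finite product of braid groups embeds into a braid group.

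\subsection{Corks}
\label{sec:corks}
Let $C$ be a compact contractible $4$-manifold. A homomorphism $G\to\Diff(\partial C)$ makes $C$ a \emph{$G$-cork} if the image of no nontrivial element extends to a diffeomorphism of $C$. A homomorphism $G\to\D(\partial C)$ with the same property makes $C$ a \emph{weakly equivariant $G$-cork}. The cork is \emph{Stein} if $C$ admits the structure of a Stein domain. A cork for $G$ is also a cork for every subgroup of $G$.

Let $M$ be a boundary sum of exteriors of knots in $S^3$, and choose a meridian $\mu_i\subset\partial M$ for each summand. We define $C(M)$ by attaching $2$-handles to $M\times I$ along the curves $\mu_i\times\{1/2\}$, with framing $-1$ relative to the surface $\partial M\times\{1/2\}$. The meridians normally generate $\pi_1(M)$ and form a basis of $H_1(M)$, and $H_2(M)=0$. So $C(M)$ is contractible. It is the boundary sum of the manifolds associated with the summands, which are called $C(\kappa,-1)$ in \cite{Gompf}. Its boundary contains $M\times\{\pm1\}$.

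\begin{prop}
\label{prop:stein}
If the knots are fibered, $C(M)$ is Stein.
\end{prop}

\begin{proof}
Boundary sums of Stein domains are Stein, so we may assume that there is one knot. Then $M\times I$ fibers over the annulus $S^1\times I$, and the fibers have nonempty boundary. This is an allowable Lefschetz fibration without critical points. By \cite{LVW} (see also \cite{BV}), such a fibration carries a Stein structure whose contact boundary is supported by the induced spinal open book, and supported contact structures are unique up to isotopy. Here the spine is $\partial M\times I$.

Choose coordinates $(\theta,\varphi,t)$ on the spine so that $\varphi$ is the fibration of $M$ and the $\varphi$-circles are meridians. For large $R$, the Thurston--Winkelnkemper construction gives a supported contact form which equals $d\theta+R(t-\frac12)\,d\varphi$ on the spine. A meridian at $t=1/2$ is then Legendrian, and its contact framing $\partial_t$ agrees with the surface framing. So the Stein structure extends over the $2$-handle (\cite{Eliashberg}).
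\end{proof}

\subsection{Khovanov homology}
We work over $\F=\Z/2$ with Bar-Natan's category of crossingless tangles and dotted cobordisms (\cite{BN}). Its \emph{local relations} are the following.
\begin{itemize}
\item A surface with two dots on one component is zero.
\item A sphere bounding a ball may be deleted, at the cost of a factor $0$ if it has no dot and a factor $1$ if it has one dot.
\item (Neck cutting.) A surface is the sum of the two surfaces obtained by compressing it along a disk and putting a dot on one of the two new disks.
\end{itemize}
For a crossingless link diagram $L$, we denote by $\cF(L)$ the space of dotted surfaces in a $3$-ball with boundary $L$, modulo these relations. The unions of disks with at most one dot on each form a basis.

A tangle diagram has a complex in this category. Tangle cobordisms induce chain maps, whose homotopy classes are isotopy invariants and are compatible with planar composition. For links this gives Khovanov homology $\Kh$, which is functorial for cobordisms in $S^3\times I$ (\cite{MWW}). In particular, an orientable dotted surface $F\subset B^4$ has a class $[F]\in\Kh(\partial F)$, and these classes satisfy the local relations. Over $\F$ there are no signs, and orientations only serve to normalize the gradings. Superscripts denote the homological degree.

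Let $K=K_1\cup\dots\cup K_n\subset S^3$ be a framed link. For $r\in\Z_{\ge0}^n$, let $K(r)$ be the cable with $2r_j$ parallel copies of $K_j$, arranged in a row. We normalize degrees by orienting $r_j$ of these copies each way; it does not matter which ones. A braid $w$ on $2r_j$ strands gives a cobordism $K_j\times w$, and so an automorphism $\beta(w)$ of $\Kh(K(r))$. An annulus with $d$ dots, bounded by two new adjacent copies of $K_j$, gives a map $\psi^d_j$ from $\Kh(K(r))$ to $\Kh(K(r'))$, where $r'$ is obtained by increasing $r_j$ by one.

\begin{thm}[Manolescu--Neithalath {\cite[Theorem 1.1]{MN}}]
\label{thm:MN}
Let $X$ be obtained from $B^4$ by attaching $2$-handles along $K$. Suppose that linear maps $\lambda_r\colon\Kh(K(r))\to\F$ satisfy
\begin{equation}
\label{eq:MN}
\lambda_r\circ\beta(w)=\lambda_r,\qquad \lambda_{r'}\circ\psi^0_j=0,\qquad \lambda_{r'}\circ\psi^1_j=\lambda_r
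\end{equation}
for all $r$, $j$ and $w$. Let $\Sigma\subset X$ be a null-homologous closed connected oriented surface which meets the $2$-handles in parallel copies of their cores, so that $\partial(\Sigma\cap B^4)=K(r)$ for some $r$. Then $\lambda_r[\Sigma\cap B^4]$ depends only on the isotopy class of $\Sigma$ in $X$.
\end{thm}

\noindent The cited theorem identifies the part of the skein lasagna module of $X$ in homology class zero with a quotient of the sum of the homologies of the cables. The conditions (\ref{eq:MN}) imply that the $\lambda_r$ descend to this quotient, and the class of $\Sigma$ corresponds to $[\Sigma\cap B^4]$. That paper uses integral $\mathfrak{gl}_2$ homology. Modulo $2$ and up to taking mirror images, its groups and maps are the ones used here (\cite[Section 2.1]{MN}).

The next lemma is due to Grigsby, Licata and Wehrli \cite[Proposition 9]{GLW}. They state it for the annular homology of the cable of a knot, so we recall the argument.

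\begin{lem}
\label{lem:GLW}
Let $\sigma$ be the braid generator exchanging two adjacent copies of $K_j$. Then $\beta(\sigma)=\id+\psi_j^0\circ\chi$, where $\chi$ is induced by the annulus capping off these two copies and $\psi_j^0$ creates them again.
\end{lem}

\begin{proof}
Use a diagram of $K$ with the blackboard framing. The cobordism $K_j\times\sigma$ has the following movie: create two crossings $\sigma\sigma^{-1}$, carry $\sigma$ once around $K_j$, and cancel it against $\sigma^{-1}$.

The complex of $\sigma$ is the cone of a saddle from the identity resolution to the turnback resolution. Each resolution can be carried past a transverse strand, and by functoriality the two resulting maps commute with the saddle up to homotopy. So they are the diagonal entries of a triangular homotopy equivalence of cones. This is the map of the third Reidemeister move, since over $\F$ the complex of a braid has only one grading preserving automorphism up to homotopy (\cite[Section 8]{BN}).

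The maps of the second Reidemeister move only involve the summands in which both crossings have the identity resolution or both have the turnback resolution. As $\sigma^{-1}$ does not move, the off-diagonal entries do not contribute to the composite. Two terms remain. One is the identity. The other is the movie which creates two turnbacks, carries one around $K_j$ and cancels them; this is $\psi^0_j\circ\chi$.
\end{proof}

\section{Distinguishing tori}
\label{sec:tori}

In this section we prove Theorem \ref{thm:tori}. We first study the complex of a full twist, and then relate it to surfaces in a handlebody.

\subsection{The full twist}
For a positive braid $w$, let $\br{w}$ be its complex, graded so that each crossing has its identity resolution in degree $0$ and its turnback resolution in degree $1$. The \emph{through-degree} of a crossingless tangle is the number of arcs joining its top to its bottom. We say that a complex is \emph{bounded by $c$} if it is homotopy equivalent to one in which tangles of through-degree $t$ occur only in degrees $\le c-t^2/4$. Composing with a crossingless tangle does not increase through-degrees, so it preserves this property.

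\begin{lem}
\label{lem:half}
Let $w$ be a positive braid on $m$ strands in which any two strands cross at most once. Then $\br{w}$ is bounded by $m^2/4$.
\end{lem}

\begin{proof}
We use induction on $m$ and on the number of crossings. The claim holds for the trivial braid. Otherwise write $w=\sigma_iw'$, with $\sigma_i$ at the top. Then $\br{w}$ is a cone built from $\br{w'}$ and from the complex of the turnback resolution, shifted up by one. The first is bounded by $m^2/4$. Apart from a crossingless arc at the top, the second is the complex of the tangle $Z$ obtained by joining the top endpoints $i$ and $i+1$ of $w'$.

The strands of $w'$ lie in distinct layers, ordered by their top endpoints, and strands $i$ and $i+1$ do not cross in $w'$. So they form an arc $A$ of $Z$ without self-crossings, which lies in a layer of its own. Let $n_1$ and $n_2$ be the numbers of other strands that cross $A$ once and twice. Then $n_1+n_2\le m-2$. Move $A$ within its layer close to the bottom. This gives the braid $w''$ formed by the other $m-2$ strands, composed with a tangle with $n_1$ crossings. The $2n_2$ crossings that disappear come in pairs of opposite signs, so the complex of $Z$ is that of the new diagram shifted up by $n_2$.

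By induction, $\br{w''}$ is bounded by $(m-2)^2/4$. So the second part of the cone is bounded by $(m-2)^2/4+n_1+n_2+1\le m^2/4$.
\end{proof}

Now let $m$ be even, and let $\tau$ be the complex of the right-handed full twist, shifted down by $m^2/2$. This is the usual normalization when half of the strands are oriented each way. The full twist is the square of the half twist, to which Lemma \ref{lem:half} applies. Hence we can choose a model of $\tau$ in which through-degree $t$ occurs only in degrees $\le-t^2/2$. In particular,
\begin{equation}
\label{eq:top}
\tau^i=0\ \text{ for } i>0,\quad\text{and $\tau^0$ and $\tau^{-1}$ have through-degree $0$.}
\end{equation}

Let $a,b,c,d$ denote crossingless matchings of $m$ points, regarded as tangles from $0$ points to $m$ points, and let $\bar a$ be the reflection of $a$. After removing closed loops, $\tau^0$ and $\tau^{-1}$ are direct sums of tangles $a\bar b$. A cobordism $s\colon a\to b$ can be turned around to give $\bar s\colon\bar b\to\bar a$. Rotating a matching through a full turn is an isotopy from $a$ to its composite with the full twist. It gives a homotopy equivalence $\eta_a\colon a\to\tau a$. Since a cobordism can be rotated along with its ends, $\eta$ is natural up to homotopy. Let $\varepsilon_a$ be the cobordism from $a\bar a$ to the identity tangle which consists of $m/2$ saddles, and put
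\[
u_a\colon a\bar a\xrightarrow{\ \eta_a\ }\tau a\bar a\xrightarrow{\ \varepsilon_a\ }\tau .
\]

\begin{lem}
\label{lem:coend}
Let $\cN$ be a linear functor from crossingless $(m,m)$-tangles to vector spaces. The maps $u_a$ induce a surjection
\[
\bigoplus_a\cN(a\bar a)\longrightarrow H^0(\cN(\tau)).
\]
Its kernel is spanned by the elements $\cN(s\bar b)y+\cN(a\bar s)y$, where $y\in\cN(a\bar b)$ and $s\colon a\to b$.
\end{lem}

\begin{proof}
By (\ref{eq:top}), $H^0(\cN(\tau))$ is the cokernel of $\cN(\tau^{-1})\to\cN(\tau^0)$. So the statement only involves the restriction of $\cN$ to the subcategory of sums of tangles $a\bar b$, and all the spaces in it are right exact in this restriction. Any linear functor on this subcategory is the cokernel of a map between direct sums of representable functors. It therefore suffices to treat $\cN(Z)=\Hom(c\bar d,Z)=\Hom(c,Zd)$.

In this case $\cN(a\bar b)=\Hom(c,a)\otimes\Hom(b,d)$, and $\eta_d$ identifies $H^0(\cN(\tau))$ with $\Hom(c,d)$. The map $u_a$ sends $f\otimes f'$ to $(\tau f')\circ\eta_a\circ f$, which is homotopic to $\eta_d\circ f'\circ f$. So we must show that composition
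\[
\bigoplus_a\Hom(c,a)\otimes\Hom(a,d)\longrightarrow\Hom(c,d)
\]
is onto, with kernel spanned by the elements $(s\circ f)\otimes f'+f\otimes(f'\circ s)$. This holds in any linear category: the inverse on the quotient is $g\mapsto\id_c\otimes g$.
\end{proof}

\subsection{Surfaces in a twisted handlebody}
Let $S\subset S^3$ be a $2$-sphere, and let $\alpha_1,\dots,\alpha_g\subset S$ be disjoint arcs. Push their interiors into one of the balls bounded by $S$, and let $V$ be the exterior of the resulting arcs in that ball. It is a handlebody. The traces of the pushes give disks $D_1,\dots,D_g\subset V$ which cut $V$ into a ball. Let $\gamma_i\subset\partial V$ be a meridian of the $i$-th pushed arc, chosen disjoint from $S$. It bounds a disk outside $V$, meets $D_i$ once, and misses the other $D_j$.

Let $M$ be a boundary sum of knot exteriors. We can choose the arcs so that $M$ is obtained from $V$ by attaching $2$-handles along a union $K$ of disjoint circles in $S\cap V$, so that the $\gamma_i$ are meridians of the knots, and so that each knot has at least one of them. Indeed, for one knot let $S$ be a bridge sphere, with $g$ bridges on each side. Let $V$ be the exterior of the bridges on one side, and let $K$ bound $g-1$ disks separating the bridges on the other side. For several knots, place such pictures side by side in $S$.

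Let $e\colon V\to S^3$ be the embedding obtained from the inclusion by a full twist along each $D_i$, with the sign chosen as follows. If $L\subset S\cap V$ is a union of disjoint circles transverse to the arcs, then $e(L)$ has the diagram obtained from $L$ by inserting a right-handed full twist in the strands crossing each $\alpha_i$.

From now on $L=K(r)$ consists of $2r_j$ parallel copies of each $K_j$ in $S$. A dotted surface $F\subset V$ with $\partial F=L$ is capped off by parallel cores of the $2$-handles to a closed surface $\widehat F\subset M$. Since $M$ embeds in $S^3$ and $H_2(M)=0$, the surface $\widehat F$ is orientable, and any orientation directs half of the copies of $K_j$ each way. So, pushing $e(F)$ into $B^4$, we obtain a class in $\Kh^0(e(L))$. We denote it by $[F]$.

\begin{prop}
\label{prop:top}
The classes $[F]$ span $\Kh^0(e(L))$. Let $\nu$ be an $\F$-valued isotopy invariant of dotted surfaces in $V$ with boundary $L$ which satisfies the local relations. Then there is a linear map $\lambda\colon\Kh^0(e(L))\to\F$ with $\lambda[F]=\nu(F)$ for all $F$.
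\end{prop}

\begin{proof}
For a tuple of matchings $a=(a_1,\dots,a_g)$, let $L_a$ be the crossingless diagram obtained from $L$ by replacing the strands crossing $\alpha_i$ with $a_i\bar a_i$. Regard it as lying on the boundary of the ball obtained by cutting $V$ along the $D_i$. A surface in this ball with boundary $L_a$ glues up to a surface in $V$ which meets $D_i$ in $a_i$. Conversely, by cutting necks along the closed curves of $F\cap D_i$, innermost first, we can write any $F$ as a sum of such surfaces. Both $\nu$ and $F\mapsto[F]$ satisfy the local relations, so they define linear maps
\[
\nu\colon\bigoplus_a\cF(L_a)\to\F,\qquad u\colon\bigoplus_a\cF(L_a)\to\Kh^0(e(L)).
\]
It suffices to show that $u$ is onto and that $\nu$ vanishes on its kernel.

We claim that $u$ is induced by the maps $u_{a_1},\dots,u_{a_g}$. Suppose that $F$ meets a collar $D_i\times[-1,1]$ in $a_i\times[-1,1]$, and that the twisting of $e$ takes place in $D_i\times[-1,0]$. Remove the bands $a_i\times(\frac13,\frac23)$ from $F$ and call the result $F_0$. Near $\alpha_i$, the boundary of $e(F_0)$ is the composite of the full twist with $a_i\bar a_i$, and putting the bands back is the cobordism $\varepsilon_{a_i}$. The twist in $e(F_0)$ can be undone by rotating the free end $a_i\times[-1,\frac13]$. This isotopy of $S^3$ carries $e(F_0)$ to $F_0$, and on the boundary it is inverse to the isotopy defining $\eta_{a_i}$. Finally, $F_0$ lies in the ball and has crossingless boundary, so its class is the element of $\cF(L_a)$ that it represents. This proves the claim.

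The Khovanov complex of $e(L)$ is $\cN(\tau,\dots,\tau)$, where the multilinear functor $\cN$ inserts tangles at the arcs $\alpha_i$ and applies $\cF$. Each $\tau$ lies in degrees $\le0$, so $H^0$ is an iterated cokernel, and we can apply Lemma \ref{lem:coend} in one variable at a time. It follows that $u$ is onto and that its kernel is spanned by the relations of that lemma, one arc $\alpha_i$ at a time. The two terms of such a relation come from a single surface in $V$, which contains the cobordism $s$ in a collar of $D_i$, by cutting along one or the other end of the collar. So $\nu$ takes the same value on them.
\end{proof}

\subsection{An invariant of surfaces}
Fix an incompressible torus $T\subset M$. For a closed connected dotted surface $\Sigma\subset M$, put $\nu(\Sigma)=1$ in the following two cases:
\begin{itemize}
\item $\Sigma$ is a sphere with exactly one dot;
\item $\Sigma$ is a torus without dots, and the image of $\pi_1(\Sigma)$ in $\pi_1(M)$ is conjugate to $\pi_1(T)$.
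\end{itemize}
Otherwise put $\nu(\Sigma)=0$. For a disconnected surface, take the product over the components.

\begin{lem}
\label{lem:nu}
The isotopy invariant $\nu$ satisfies the local relations.
\end{lem}

\begin{proof}
Only neck cutting needs an argument, and we may assume that $\Sigma$ is connected. If the neck is nonseparating, the two terms are equal and their sum is zero. Also $\nu(\Sigma)=0$, because a torus with such a neck has cyclic image in $\pi_1(M)$.

Suppose that the neck separates $\Sigma$ into $\Sigma_1$ and $\Sigma_2$. We must show
\[
\nu(\Sigma)=\nu(\Sigma_1^\bullet)\,\nu(\Sigma_2)+\nu(\Sigma_1)\,\nu(\Sigma_2^\bullet),
\]
where $\bullet$ adds a dot. Note that $\nu(\Sigma_i^\bullet)=1$ exactly when $\Sigma_i$ is a sphere without dots. If $\Sigma_1$ is such a sphere, the right side is $\nu(\Sigma_2)$. This equals $\nu(\Sigma)$, since the two surfaces have the same genus, number of dots and image in $\pi_1(M)$. The same applies to $\Sigma_2$. If neither is such a sphere, the genus of $\Sigma$ and its number of dots add up to at least two, and both sides vanish.
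\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
Let $X$ be obtained from $M\times I$ by attaching $(-1)$-framed $2$-handles along all the curves $\gamma_i\times\{1/2\}$. It contains $C(M)$. We first find a Kirby diagram for $X$.

Let $B$ be the union of $V\times I$ and these $2$-handles. They cancel the $1$-handles of $V\times I$, so $B$ is a $4$-ball. The surface $\partial V\times\{0\}$ divides $\partial B$ into two parts. The lower one is a copy $V_-$ of $V$, and $V\times\{0\}$ is obtained by pushing $V_-$ into $B$. The upper one is obtained from a copy of $V$ by surgery on curves parallel to the $\gamma_i$. So it is a handlebody, whose meridians are the images of the $\partial D_i$ under Dehn twists about the $\gamma_i$, all of the same sign. As $\gamma_i$ meets $\partial D_i$ once, these curves are also the images of the $\gamma_i$ under Dehn twists about the $\partial D_i$, all of the same sign. Hence there is a diffeomorphism $\partial B\to S^3$ whose restriction to $V_-$ is either $e$ or the embedding with all twists reversed. In the second case we reflect $S^3$ and the planar picture. This is harmless, because the theorem does not involve the orientation of $X$.

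Thus $X$ is obtained from $B^4$ by attaching $2$-handles along $e(K)$, with the framing given by $e(\partial V)$. The cables of this framed link are the links $e(K(r))$. For a surface $F\subset V$ with boundary $K(r)$, the surface $\widehat F\times\{0\}\subset X$ is the union of parallel cores and of $e(F)$ pushed into $B^4$.

By Lemma \ref{lem:nu} and Proposition \ref{prop:top}, there are linear maps $\lambda_r$ on $\Kh^0(e(K(r)))$ with
\[
\lambda_r[F]=\nu(\widehat F).
\]
Extend them by zero in the other degrees. We check (\ref{eq:MN}). The map $\psi_j^d$ preserves the homological degree. It sends $[F]$ to the class of the union of $F$ and a boundary parallel annulus with $d$ dots. After capping off, this adds to $\widehat F$ a sphere with $d$ dots. Since the classes $[F]$ span, we get $\lambda_{r'}\circ\psi_j^0=0$ and $\lambda_{r'}\circ\psi_j^1=\lambda_r$, wherever in the row the new pair is inserted. Lemma \ref{lem:GLW} now gives $\lambda_r\circ\beta(\sigma)=\lambda_r$ for each braid generator $\sigma$.

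After isotopies in $M$, both $T$ and $T'$ have the form $\widehat F$. If $T\times\{0\}$ and $T'\times\{0\}$ are isotopic in $C(M)$, they are isotopic in $X$. Theorem \ref{thm:MN} then gives $\nu(T')=\nu(T)=1$. So $\pi_1(T')$ is conjugate to $\pi_1(T)$.
\end{proof}

\section{Constructing $G$-corks}
\label{sec:action}

By Theorem \ref{thm:KK}, Theorem \ref{thm:action} is a consequence of the following special case.

\begin{thm}
\label{thm:wreath}
For every right-angled Artin group $\Lambda$ and every finite subgroup $H\subset\SO(4)$, there exists a Stein $(\Lambda\wr H)$-cork.
\end{thm}

We describe the manifold for an arbitrary finite group $H$, since it is used again in the next section. Let $P$ be a disk with $k\ge3$ holes. To each inner boundary torus of $P\times S^1$, glue the exterior of a trefoil, matching its meridian with the $S^1$ factor and its longitude with the boundary of the hole. The result $M_0$ is the exterior of a sum of $k$ trefoils, which is a fibered knot. An element $f\in\Diff_\partial(P)$ acts on $M_0$ by $f\times\id$ on $P\times S^1$ and by the identity elsewhere.

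Let $M$ be the boundary sum of a $3$-ball with copies $M_x$ of $M_0$, indexed by $x\in H$, and put $C=C(M)$. It is Stein by Proposition \ref{prop:stein}. It consists of a central $4$-ball with copies $C_x$ of $C(M_0)$ attached along disjoint $3$-balls in $S^3$. By an isotopy, we may put these $3$-balls in any position. For $f\in\Diff_\partial(P)$, let $f_x$ be the diffeomorphism of $\partial C$ which acts as $f$ on $M_x\times\{1\}$ and as the identity elsewhere.

\begin{lem}
\label{lem:obstruct}
Let $f(x)\in\Diff_\partial(P)$ be given for each $x\in H$. If $\prod_xf(x)_x$ extends over $C$, then every $f(x)$ preserves the isotopy class of every simple closed curve in $P$.
\end{lem}

\begin{proof}
Fix $x$ and a curve $c\subset P$, and let $c'$ be its image under $f(x)$. We may assume that $c$ is essential and not boundary parallel. The tori $T=c\times S^1$ and $T'=c'\times S^1$ in $M_x$ are incompressible in $M$. An extension can be taken to be a product on a collar of $\partial C$. It sends the isotopic tori $T\times\{1\}$ and $T\times\{-1\}$, pushed slightly into $C$, to $T'\times\{1\}$ and $T\times\{-1\}$. So $T'\times\{0\}$ is isotopic to $T\times\{0\}$. By Theorem \ref{thm:tori}, $\pi_1(T)$ and $\pi_1(T')$ are conjugate in $\pi_1(M)$, and hence in its retract $\pi_1(M_x)$.

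Consider the Bass--Serre tree of the splitting of $M_x$ into $P\times S^1$ and the trefoil exteriors. The subgroups $\langle c\rangle\times\Z$ and $\langle c'\rangle\times\Z$ of the vertex group $\pi_1(P)\times\Z$ fix no edge at that vertex, because $c$ and $c'$ are not boundary parallel. So each fixes only that vertex, and an element conjugating one to the other lies in $\pi_1(P)\times\Z$. Hence $\langle c\rangle$ and $\langle c'\rangle$ are conjugate in $\pi_1(P)$, and the curves are isotopic.
\end{proof}

We call a homomorphism to $\Diff_\partial(P)$ or $\D_\partial(P)$ \emph{faithful on curves} if every nontrivial element moves the isotopy class of some simple closed curve. This holds when the induced map to $\Pi_{k+1}$ is injective. We call a homomorphism $\theta$ from $H$ to $\Diff(\partial C)$ or $\D(\partial C)$ a \emph{permutation action} if each $\theta(h)$ is represented by the restriction of a diffeomorphism of $C$ which maps every $C_x$ to $C_{hx}$ by the identity of $C(M_0)$.

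The next lemma follows the wreath product construction of \cite{Masuda}. As in \cite{AKMR}, one summand is marked by an extra twist so that permutations are detected.

\begin{lem}
\label{lem:wreath}
Let $\Lambda$ be a group. Suppose that $\iota\colon\Lambda\times\Z\to\Diff_\partial(P)$ is faithful on curves and that $\theta\colon H\to\Diff(\partial C)$ is a permutation action. Then $C$ is a $(\Lambda\wr H)$-cork. If $\iota$ and $\theta$ take values in $\D_\partial(P)$ and $\D(\partial C)$ instead, then $C$ is a weakly equivariant $(\Lambda\wr H)$-cork.
\end{lem}

\begin{proof}
Write $\iota_x(g)=\iota(g)_x$. The images of $\iota_x$ and $\iota_y$ commute for $x\ne y$, and $\theta(h)\iota_x(g)\theta(h)^{-1}=\iota_{hx}(g)$. So
\[
\omega_0(\phi,h)=\Bigl(\prod_{x\in H}\iota_x(\phi(x))\Bigr)\theta(h)
\]
defines a homomorphism on $\Lambda\wr H$. Let $z$ generate the factor $\Z$, and let $\omega$ be the conjugate of $\omega_0$ by $\iota_1(z)$:
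\[
\omega(\phi,h)=\iota_1(z)^{-1}\omega_0(\phi,h)\,\iota_1(z)
=\iota_1(z)^{-1}\Bigl(\prod_{x\in H}\iota_x(\phi(x))\Bigr)\iota_h(z)\,\theta(h).
\]
Suppose that $\omega(\phi,h)$ extends over $C$. Since $\theta(h)$ extends, so does the product of the other factors. By Lemma \ref{lem:obstruct} and faithfulness, the element of $\Lambda\times\Z$ which this product assigns to each $x$ is trivial. If $h\ne1$, the element at $x=1$ is $z^{-1}\phi(1)\ne1$. So $h=1$. The element at $x$ is then $\phi(x)$, and so $\phi$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wreath}]
The group $\Lambda\times\Z$ is again a right-angled Artin group. By Kim and Koberda \cite{KK}, it embeds into a right-angled Artin group $A$ whose generators are the vertices of a finite tree, with two generators commuting exactly when they are not adjacent. Draw one circle in a disk for each vertex, so that circles of adjacent vertices meet in two points and all other pairs are disjoint. Make two holes in each complementary region, and call the result $P$. The circles are then essential, pairwise nonisotopic and in minimal position. By Koberda \cite{Koberda}, sufficiently high powers of the Dehn twists about them generate a copy of $A$ in $\Pi_{k+1}$. Twists supported in disjoint thin annuli commute as diffeomorphisms. So this embedding lifts to $\Diff_\partial(P)$, and we obtain a homomorphism $\iota$ which is faithful on curves.

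The group $H$ acts linearly on the central $4$-ball. Attach the $C_x$ along the translates of a small $3$-ball centered at a point of a free orbit in $S^3$. The linear action then extends over $C$ and gives a permutation action $\theta$. Lemma \ref{lem:wreath} completes the proof.
\end{proof}

\begin{rem}
\label{rem:effective}
Akbulut and Ruberman \cite[Section 3]{AR} construct, for a closed orientable $3$-manifold $Y$, an invertible homology cobordism $W$ from $Y$ to some $Y'$ with two properties: $\pi_1(Y)\to\pi_1(W)$ is an isomorphism, and every diffeomorphism of $Y'$ extends over $W$ by the identity on $Y$. Take $Y=\partial C$ for a weakly equivariant $G$-cork $C$. A diffeomorphism between $W\cup_gC$ and $W\cup_{g'}C$ can be made the identity on $Y'$. Gluing on the inverse cobordism then shows that $g=g'$. So the twists of $C$ inside the contractible manifold $W\cup C$ are pairwise nondiffeomorphic.
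\end{rem}

\begin{que}
Does some cork for a nonabelian free group embed in a closed $4$-manifold so that its twists are pairwise nondiffeomorphic?
\end{que}

\section{Constructing weakly equivariant $G$-corks}
\label{sec:weak}

In this section we show that (3) implies (2) in Theorem \ref{thm:main}. A group $G$ satisfying (3) has a normal subgroup of finite index which embeds into some $\PB_n$. By Theorem \ref{thm:KK}, it is enough to prove the following.

\begin{thm}
\label{thm:weak}
For every $n\ge1$ and every finite group $H$, there exists a Stein weakly equivariant $(\PB_n\wr H)$-cork.
\end{thm}

We keep the notation of Section \ref{sec:action}. The point is that, up to isotopy, the summands of $C$ can be permuted by an arbitrary finite group.

\begin{lem}
\label{lem:perm}
For every finite group $H$, there is a permutation action $\theta\colon H\to\D(\partial C)$.
\end{lem}

\begin{proof}
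Attach the $C_x$ along translates of one small round ball in $\mathbb R^3\subset S^3$. Let $\mathcal G$ be the group of compactly supported diffeomorphisms of $\mathbb R^3$ which permute these balls by translations. Let $\mathcal U$ be the space of unordered collections of $|H|$ disjoint round balls in $\mathbb R^3$, each parametrized by scaling and translation. It is homotopy equivalent to the unordered configuration space of points in $\mathbb R^3$. So $\pi_1(\mathcal U)$ is the symmetric group $\mathfrak S(H)$.

Isotopy extension gives a homomorphism $\pi_1(\mathcal U)\to\pi_0(\mathcal G)$, under which each permutation goes to a class inducing that permutation of the balls. These classes are isotopic to the identity of $S^3$, so they extend over the central $4$-ball. They extend further over $C$ by permuting the $C_x$. Restricting to $\partial C$ gives a homomorphism $\mathfrak S(H)\to\D(\partial C)$. Let $\theta$ be its composite with the left regular action $H\to\mathfrak S(H)$.
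\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Put $k=n+3$. We have $\PB_n\times\Z\subset\PB_{n+2}\subset\PB_k$. The subgroup $\PB_{n+2}$ contains no nontrivial power of the full twist on $k$ strands, because in such a power the last strand links the others. By (\ref{eq:split}), $\PB_n\times\Z$ embeds into $\Pi_{k+1}$, and this embedding lifts to $\D_\partial(P)$. The lift is faithful on curves. Now apply Lemmas \ref{lem:perm} and \ref{lem:wreath}.
\end{proof}

\begin{que}
Which of the groups in Theorem \ref{thm:main} admit a $G$-cork? Do all braid groups?
\end{que}

\section{Restrictions on the group of a cork}
\label{sec:restrict}

In this section we show that (1) implies (3) in Theorem \ref{thm:main}. Let $C$ be any compact contractible $4$-manifold, and let $Y=\partial C$, a homology sphere. We first show that many diffeomorphisms of $Y$ always extend, and then study what is left.

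A $2$-sphere in $Y$ gives a decomposition $Y=Y'\mathbin{\#}Y''$. Let $\ell$ be a loop in the oriented frame bundle $\mathrm{Fr}(Y')$, based at a frame at the center of the ball used for the sum. Dragging the ball along $\ell$ gives a diffeomorphism of $Y'$ which is the identity on the ball. It defines the \emph{slide} $s(\ell)\in\D(Y)$, which is the identity on the summand $Y''$. With the appropriate order of multiplication, $s$ is a homomorphism. The kernel of $\pi_1(\mathrm{Fr}(Y'))\to\pi_1(Y')$ is generated by the central class $\zeta$ of a full rotation, and $s(\zeta)$ is the twist along the sphere. We call $s(\ell)$ an \emph{even slide} if $\ell$ lies in the commutator subgroup. Since $\pi_1(Y')$ is perfect, each of its elements is the image of such an $\ell$.

\begin{lem}
\label{lem:slide}
Every even slide extends over $C$.
\end{lem}

\begin{proof}
Attach a $3$-handle to $C$ along the sphere. The result $C^+$ is simply connected and has boundary $Y'\sqcup Y''$. We recover $C$ by removing a tubular neighborhood of the cocore, an arc $\delta$ from $Y'$ to $Y''$.

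For any $\ell$, the dragging isotopy extends to a diffeomorphism $\Phi$ of $C^+$ supported in a collar of $Y'$. The arcs $\Phi(\delta)$ and $\delta$ agree near their ends. They are homotopic relative to their ends, and so, in dimension four, isotopic. After an isotopy fixing the boundary, $\Phi$ therefore fixes $\delta$ and acts on its tubular neighborhood by a loop in $\SO(3)$. It restricts to a diffeomorphism of $C$ whose boundary value is $s(\ell)$ or $s(\ell\zeta)$.

So for every $\ell$, one of $s(\ell)$ and $s(\ell\zeta)$ extends. The classes which extend form a group and $\zeta$ is central. Hence $s(\ell)$ extends whenever $\ell$ is a product of commutators.
\end{proof}

\begin{lem}
\label{lem:prime}
Let $Z$ be an irreducible homology $3$-sphere. Then $\Out(\pi_1(Z))$ has a finite index subgroup $O\cong\Pi_{n_1}\times\dots\times\Pi_{n_p}\times\Z^d$ whose elements are induced by diffeomorphisms of $Z$.
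\end{lem}

\begin{proof}
Suppose that $Z$ contains no incompressible torus. By geometrization, it is hyperbolic or Seifert fibered with at most three singular fibers. Then $\Out(\pi_1(Z))$ is finite, and we take $O$ to be trivial.

Otherwise $Z$ is Haken. By Waldhausen \cite{Waldhausen}, $\D(Z)$ is a subgroup of index at most two in $\Out(\pi_1(Z))$. By Johannson \cite[Corollary 27.6]{Johannson}, the twists along incompressible tori generate a finite index subgroup of $\D(Z)$. Since $Z$ is a homology sphere, each Seifert piece $Z_v$ of its JSJ decomposition has an orientable base of genus zero, and each incompressible torus is isotopic to a JSJ torus or to a vertical torus in some $Z_v$. Removing neighborhoods of the singular fibers from $Z_v$ leaves $P_v\times S^1$, where $P_v$ is planar with $n_v\ge3$ boundary circles.

Let $A\subset\D(Z)$ be the finitely generated abelian group generated by the twists along the JSJ tori. It contains all twists along components of $\partial P_v\times S^1$, since a twist along the boundary of a solid torus is trivial. By (\ref{eq:split}), the diffeomorphisms $f\times\id$ of the $P_v\times S^1$ give a homomorphism
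\[
\Psi\colon\prod_v\Pi_{n_v}\times A\longrightarrow\D(Z).
\]
Its image contains all twists along a vertical torus $c\times S^1$. Indeed, the twist in the direction of $c$ comes from $\D_\partial(P_v)$. The twist in the direction of the fiber depends only on the class of $c$ in $H_1(P_v)$, which is a sum of boundary classes, so it lies in $A$. Hence the image of $\Psi$ has finite index.

Suppose that $\Psi((f_v)_v,a)=1$. The subgroup $\pi_1(Z_v)$ is its own normalizer in $\pi_1(Z)$, so the induced outer automorphism of $\pi_1(Z_v)$ is trivial. So is that of the orbifold fundamental group of the base, which is given by $f_v$. The group $\Pi_{n_v}$ is trivial if $n_v=3$. If $n_v\ge4$, the base is a hyperbolic orbifold and $\Pi_{n_v}$ injects into the outer automorphism group of its fundamental group (\cite{MH}). So all $f_v$ are trivial, and then $a=1$. Thus $\Psi$ is injective. To obtain $O$, replace $A$ by a free abelian subgroup of finite index.
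\end{proof}

\begin{proof}[Proof that (1) implies (3) in Theorem \ref{thm:main}]
Let $C$ be a weakly equivariant $G$-cork. The homomorphism $G\to\D(Y)$ is injective, and we regard $G$ as a subgroup. Let $E\subset\D(Y)$ be generated by the even slides for all spheres in $Y$. It is a normal subgroup, and $G\cap E=\{1\}$ by Lemma \ref{lem:slide}. It therefore suffices to show that a finite index subgroup of $\D(Y)/E$ embeds into a braid group.

Let $Y=Y_1\mathbin{\#}\cdots\mathbin{\#}Y_q$ be the prime decomposition, so that $\pi=\pi_1(Y)$ is the free product of the groups $G_i=\pi_1(Y_i)$. These are freely indecomposable and not infinite cyclic. So automorphisms of $\pi$ permute their conjugacy classes. Let $\Out_0(\pi)$ be the finite index subgroup of $\Out(\pi)$ which fixes each class, and consider the restriction map
\[
\rho\colon\Out_0(\pi)\longrightarrow\prod_i\Out(G_i).
\]
By Fouxe-Rabinovitch \cite{FR}, $\ker\rho$ is generated by the automorphisms which conjugate one factor by an element of another factor. Each of these is induced by an even slide. Conversely, any slide acts by a conjugation on each side of its sphere, and each $G_i$ is conjugate into the group of one side. So the image of $E$ in $\Out(\pi)$ is exactly $\ker\rho$.

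Choose $O_i\subset\Out(G_i)$ by Lemma \ref{lem:prime}, and put $Q=\prod_iO_i$. The preimage $\Gamma\subset\D(Y)$ of $Q$ has finite index and contains $E$. It maps onto $Q$, because a diffeomorphism of $Y_i$ can be isotoped to fix a ball. The kernel of $\D(Y)\to\Out(\pi)$ is generated by twists along spheres (\cite[Proposition 2.1]{HatcherWahl}), and is finite (\cite{McCullough}). Hence the surjection $\Gamma/E\to Q$ has finite kernel.

The group $Q$ has a finite subnormal series with finitely generated free quotients. So $\Gamma/E$ is built from a finite group by successive extensions with finitely generated free quotients, each of which splits. By Mal'cev \cite{Malcev}, a semidirect product of a finitely generated residually finite normal subgroup with a residually finite group is residually finite. By induction, $\Gamma/E$ is residually finite. It thus has a finite index subgroup which meets the finite kernel trivially, and this subgroup embeds into $Q$. By (\ref{eq:split}), $Q$ embeds into a product of braid groups, and hence into a braid group.
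\end{proof}

\end{document}
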